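\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_\rho}
\let\leq\leqslant
\let\geq\geqslant

\title{An elementary proof of the sharp bounds for narrow spectral projectors
on surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chabert proved that on an open set of surfaces of revolution, and away from the
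poles, the spectral projector of $\sqrt{-\Delta}$ on
$[\lambda-\delta,\lambda+\delta]$ has $L^2\to L^\infty$ norm
$O(\lambda^{1/2}\delta^{1/2})$ for $\delta\geq\lambda^{-1/32}$, with a matching
lower bound in a polynomial range. We give a short proof that uses no microlocal
analysis. After separating variables, one differential identity gives both the
position of the eigenvalues and the size of the eigenfunctions, and van der
Corput's second derivative test does the rest. The proof applies to every simple
surface satisfying the twist hypothesis, equator included, and reaches the
conjectured scale $\delta\simeq\lambda^{-1/3}$.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020):}
58J50, 35P20, 34L20, 11P21.}

\section{Introduction}

Let $\cS$ be a compact Riemannian surface with Laplace--Beltrami operator
$\Delta$, and set
\[
P_{\lambda,\delta}:=\mathbf 1_{[\lambda-\delta,\lambda+\delta]}\big(\sqrt{-\Delta}\big).
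\]
The $L^2\to L^\infty$ norm of $P_{\lambda,1}$ is always $O(\lambda^{1/2})$. If
the spectrum and the eigenfunctions are evenly spread, narrowing the window should
gain a factor $\delta^{1/2}$. Chabert \cite{Ch1} established this gain for windows
of polynomially small width on a class of surfaces of revolution, through a long
analysis of Fourier integral operators and degenerate oscillatory integrals. We
derive her theorem from an ordinary differential equation.

\subsection{Results}

Simple surfaces and the twist hypothesis are defined in Section \ref{sec:setting}.

\begin{theorem}[Main result]\label{main}
Let $\cS$ be a simple surface of revolution satisfying the twist hypothesis, and
let $L$ be the distance between its poles. For $0<\eps<L/2$, let $K_\eps$ be the
set of points whose distance to each pole is at least $\eps$. There is a constant
$C=C(\cS,\eps)$ such that, for all $\lambda\geq1$,
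\begin{align}
\|P_{\lambda,\delta}\|_{L^2(\cS)\to L^\infty(K_\eps)}&\leq C\,\lambda^{1/2}\delta^{1/2}
&&\text{if }\ \lambda^{-1/3}\leq\delta\leq\lambda,\label{upper}\\
\|P_{\lambda,\delta}\|_{L^2(\cS)\to L^\infty(K_\eps)}&\geq C^{-1}\lambda^{1/2}\delta^{1/2}
&&\text{if }\ C\lambda^{-1/3}\leq\delta\leq\lambda.\label{lower}
\end{align}
The twist hypothesis is an open condition. It holds for every ellipsoid of
revolution that is close enough to the round sphere and different from it.
\end{theorem}

Taking $\delta=\lambda^{-1/3}$ gives a bound for eigenfunctions.

\begin{corollary}
In this setting, if $-\Delta\phi=\lambda^2\phi$ with $\lambda\geq1$, then
$\|\phi\|_{L^\infty(K_\eps)}\leq C\lambda^{1/3}\|\phi\|_{L^2(\cS)}$.
\end{corollary}

A few comments are in order.
\begin{itemize}
\item Theorem \ref{main} contains \cite[Theorem 1]{Ch1}. The open set
$\mathfrak S$ of that paper consists of symmetric surfaces satisfying a
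strengthened twist hypothesis. The exponent $1/32$ of the upper bound becomes
$1/3$, and the exponent $\kappa$ of the lower bound may be any number below $1/3$.
\item The conditions that $\delta\leq\lambda$, that $\lambda$ be large in the lower
bound, and that $K_\eps$ be nonempty are implicit in \cite{Ch1}. Section
\ref{sec:further} treats the remaining values of the parameters.
\item Away from the equator, \eqref{upper} is the upper bound predicted in
\cite[Conjecture 8.1]{Ch1}. We do not address the other parts of that conjecture,
namely the optimality of $1/3$ and the lower bound at $\delta=\lambda^{-1/3}$
exactly.
\end{itemize}

\subsection{Method of proof}

We expand in the joint eigenfunctions $u_{j,n}(y)e^{in\theta}$, of frequency
$\lambda_{j,n}$, where $y\in[-1,1]$ is a height coordinate. There are three steps.

\smallskip
i. \emph{The eigenvalues.} An explicit action $A$ satisfies
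$A(\lambda_{j,n},n)=j+\frac12+O(1/j)$. This is clear on the round sphere. We deform
the sphere into $\cS$ and show that the action hardly moves, because $u_{j,n}^2\,dy$
is very close to a multiple of an arcsine law.

\smallskip
ii. \emph{The eigenfunctions.} On a parallel of radius $r$, one has
$u_{j,n}^2\lesssim(\lambda/N)^{1/2}$ when $|n|$ is at distance $N$ from
$\lambda r$. The bound is uniform up to the equator.

\smallskip
iii. \emph{The count.} By step i and the twist hypothesis, among $N$ consecutive
values of $n$ only $O(\delta N+(\lambda\delta)^{1/2})$ contribute to the window.
Summing against the weights of step ii gives
$O(\lambda\delta+\lambda^{3/4}\delta^{1/4})$ for the squared norm, and the first
term dominates when $\delta\geq\lambda^{-1/3}$.

\smallskip
Steps i and ii both come from the identity \eqref{virial}. Apart from textbook facts
(Whitney's lemma on even functions, the spectrum of the round sphere, and the
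perturbation of a simple eigenvalue), the only result we quote is van der Corput's
estimate \eqref{vdc}.

\subsection{Earlier works}

The bound for $\delta=1$ is due to H\"ormander \cite{Ho}, and its $L^p$ version to
Sogge \cite{So}. Bourgain \cite{Bo} predicted polynomial gains for integrable
geodesic flows. Pointwise bounds for individual joint eigenfunctions can be found in
\cite{BDWZ,GT}.

The work closest to ours is that of Chabert and Colin de Verdi\`ere \cite{CC}, from
which we take the plan of summing joint eigenfunctions according to their distance to
the caustic. They combine Airy asymptotics with the total number of eigenvalues in
the window, and obtain the bound $\lambda^{5/12}$ for $\delta=\lambda^{-1/3}$ on
generic simple surfaces, away from the poles and the equator. As they point out,
this does not imply the theorem of \cite{Ch1}. The sharp bound comes from counting
separately at each distance from the caustic. For $L^4$ estimates in the same spirit,
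see \cite{Ch2}.

The quantization rule of step i is a theorem of Colin de Verdi\`ere \cite{CdV}, who
proved it with Fourier integral operators and combined it with lattice point counting
to improve Weyl's law. We reprove it directly. The twist hypothesis and its relation
to the action are due to Bleher \cite{Bl}.

Our tools are classical. The coordinates are those used for Zoll surfaces in
\cite[Chapter 4]{Be}. The identity \eqref{virial} is a hypervirial relation
\cite{Hi}, and such relations are paired with the Hellmann--Feynman formula in
perturbation theory \cite{SD}. The invariance of the action under deformation is
Ehrenfest's adiabatic principle. Step ii is a form of the Liouville--Green
approximation \cite[Chapter 6]{Ol}, and Lemma \ref{count} is the standard count of
integer points near a curve.

\section{Surfaces of revolution: notations and first results}\label{sec:setting}

\subsection{The height coordinate}

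Away from its two poles, a smooth metric of revolution on $S^2$ reads
$g=d\sigma^2+f(\sigma)^2d\theta^2$. It is \emph{simple} if $f$ has a single critical
point, which is a nondegenerate maximum. As in \cite{Ch1}, we place this point at
$\sigma=0$ and rescale so that $f(0)=1$. The circle $\sigma=0$ is the
\emph{equator}, and the surface is \emph{symmetric} if $f$ is even.

\begin{lemma}\label{coord}
In the coordinate $y=\operatorname{sgn}(\sigma)\sqrt{1-f^2}\in[-1,1]$, a simple
metric takes the form
\begin{equation}\label{metric}
g=\frac{m(y)^2}{1-y^2}\,dy^2+(1-y^2)\,d\theta^2,\qquad m=1+(1-y^2)k(y)>0,
\end{equation}
with $k\in C^\infty([-1,1])$. Conversely, every such $m$ defines a smooth metric on
$S^2$.
\end{lemma}

\begin{proof}
The maximum of $f$ is nondegenerate and $yy_\sigma=-ff_\sigma$. So between the poles
$y$ is smooth with $y_\sigma>0$, and $g$ has the stated form with
$m=f/y_\sigma=|y/f_\sigma|$. Near a pole, $f$ is a smooth odd function of the distance
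to the pole, with derivative $1$ there. Hence $|f_\sigma|$ is a smooth even function
of $f$, and therefore a smooth function of $f^2=1-y^2$ by Whitney's lemma \cite{Wh}.
Thus $m$ is smooth on $[-1,1]$ and $m(\pm1)=1$.

Conversely, if $y$ is the height function on the unit sphere, then \eqref{metric} is
the round metric plus the smooth tensor $k(1+m)\,dy^2$.
\end{proof}

\subsection{The action and the twist hypothesis}

For $0\leq\rho\leq1$, we denote the mean of a function $b$ for the arcsine law on
$[-\rho,\rho]$ by
\[
\av b:=\frac1\pi\int_0^\pi b(\rho\cos\alpha)\,d\alpha
\qquad\Big(=\frac1\pi\int_{-\rho}^{\rho}\frac{b(y)\,dy}{\sqrt{\rho^2-y^2}}
\ \text{ if }\rho>0\Big).
\]
A geodesic with Clairaut integral $I\in(0,1)$ oscillates between the parallels
$y=\pm\rho$, where $\rho=\sqrt{1-I^2}$. During one full oscillation, $\theta$
increases by
\[
2\int_{-\rho}^{\rho}\frac{I\,m(y)\,dy}{(1-y^2)\sqrt{\rho^2-y^2}}
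=2\pi\big(1+I\av k\big).
\]
The normalized phase shift of \cite{Bl,Ch1} is therefore the odd function
$\omega(I)=I\av k$. Differentiating, and integrating by parts in $\alpha$, we get
\begin{equation}\label{omegaprime}
\omega'(I)=\frac1\pi\int_0^\pi
\Big(k(\rho\cos\alpha)-I^2\sin^2\!\alpha\;k''(\rho\cos\alpha)\Big)d\alpha,
\qquad -1\leq I\leq1 .
\end{equation}

\begin{hypothesis}[Twist]
The function $\omega'$ does not vanish on $[0,1]$.
\end{hypothesis}

By \eqref{omegaprime}, this condition is open for the $C^2$ topology on $k$, and so
for the $C^\infty$ topology on the metric. For the ellipsoid with semi-axes
$1,1,\beta$, one has $m^2=1+(\beta^2-1)(1-y^2)$ and $k=(\beta^2-1)/(1+m)$. As
$\beta\to1$, the function $k/(\beta^2-1)$ tends to $\frac12$ in $C^2$, so
$\omega'/(\beta^2-1)\to\frac12$ uniformly. This proves the last two assertions of
Theorem \ref{main}.

For $\lambda>0$ and real $n$ with $|n|\leq\lambda$, put
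$\rho=\sqrt{1-n^2/\lambda^2}$ and define the \emph{action}
\begin{equation}\label{action}
A(\lambda,n):=\lambda+\frac1\pi\int_{-\rho}^{\rho}k(y)\sqrt{\lambda^2(1-y^2)-n^2}\;dy .
\end{equation}
It equals $|n|$ at $\lambda=|n|$. For $|n|<\lambda$, differentiation gives
\begin{equation}\label{dA}
\partial_\lambda A=\av m\simeq1,\qquad \partial_nA=-\omega(n/\lambda).
\end{equation}
In particular, $|\partial_n^2A|\simeq1/\lambda$ under the twist hypothesis.

\subsection{Separation of variables}

The area element is $m\,dy\,d\theta$. For $n\in\Z$, the eigenvalues of $-\Delta$ on
functions $u(y)e^{in\theta}$ are the critical values of the quotient
\begin{equation}\label{rayleigh}
\int_{-1}^1\Big(\frac{1-y^2}{m}\,u'^2+\frac{n^2m}{1-y^2}\,u^2\Big)dy
\;\Big/\int_{-1}^1mu^2\,dy .
\end{equation}
Set $D:=\frac{1-y^2}{m}\partial_y=f\partial_\sigma$. An eigenfunction with eigenvalue
$\lambda^2$ satisfies
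\begin{equation}\label{ode}
D^2u+Qu=0,\qquad Q:=\lambda^2(1-y^2)-n^2 .
\end{equation}
Since $ue^{in\theta}$ is smooth on $\cS$, the function $u$ is bounded, and $Du$ and
$nu$ tend to $0$ at $y=\pm1$. The Wronskian $uDv-vDu$ of two such solutions is
constant, hence zero. So for fixed $n$ the eigenvalues are simple.

We list them in increasing order as $\lambda_{j,n}^2$, for $j=|n|,|n|+1,\dots$, so that
$\lambda_{j,n}^2=j(j+1)$ on the round sphere. We take the eigenfunctions $u_{j,n}$
real, with $\int mu_{j,n}^2\,dy=1$. By Cauchy--Schwarz,
\begin{equation}\label{kernel}
\|P_{\lambda,\delta}\|^2_{L^2(\cS)\to L^\infty(K_\eps)}
=\frac1{2\pi}\sup_{(y,\theta)\in K_\eps}\
\sum_{|\lambda_{j,n}-\lambda|\leq\delta}u_{j,n}(y)^2 .
\end{equation}

\section{Analysis of the joint eigenfunctions}

In this section $u=u_{j,n}$ and $\lambda=\lambda_{j,n}$, with $j\geq1$. By
\eqref{rayleigh} we have $\lambda>|n|$, so $Q=\lambda^2(\rho^2-y^2)$ with
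$\rho=\sqrt{1-n^2/\lambda^2}\in(0,1]$. Integrals are over $[-1,1]$ unless stated
otherwise. Implicit constants do not depend on $j$ or $n$, and they depend on $m$
only through $\min m$ and finitely many derivatives of $m$.

\subsection{A differential identity and the arcsine law}

By \eqref{ode}, the energy $E:=(Du)^2+Qu^2$ satisfies $E'=-2\lambda^2yu^2$, and it
vanishes at $y=\pm1$. Thus $E$ increases on $[-1,0]$, decreases on $[0,1]$, and
\begin{equation}\label{energy}
0\leq E\leq E(0)=\lambda^2\int|y|\,u^2\,dy .
\end{equation}
More generally, for a smooth function $a$, let
\[
H_a:=aE-(Da)\,u\,Du+\tfrac12(D^2a)\,u^2 .
\]
When we apply $D$ and use \eqref{ode}, the terms in $(Du)^2$ and $uDu$ cancel, leaving
$DH_a=(2Q\,Da+a\,DQ+\frac12D^3a)u^2$. In other words,
\begin{equation}\label{virial}
H_a'=\Big[\,2\lambda^2\big((\rho^2-y^2)a'-ya\big)+\tfrac12(D^2a)'\,\Big]u^2 .
\end{equation}

\begin{lemma}[Arcsine law]\label{arcsine}
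For every $b\in C^\infty([-1,1])$,
\[
\Big|\int bu^2\,dy-\av b\int u^2\,dy\Big|\lesssim\lambda^{-2}\|b\|_{C^6}.
\]
\end{lemma}

\begin{proof}
Take $a=e^{i\xi y}$ in \eqref{virial} and integrate. We have $H_a(\pm1)=0$ and
$|(D^2a)'|\lesssim|\xi|+|\xi|^3$. Hence $\Phi(\xi):=\int e^{i\xi y}u^2dy$ satisfies
\[
|\xi\Phi''+\Phi'+\rho^2\xi\Phi|\lesssim\lambda^{-2}(|\xi|+|\xi|^3).
\]
The expression on the left vanishes for the Bessel function
$J_0(\rho\xi)=\av{e^{i\xi y}}$. So $W:=\Phi-\Phi(0)J_0(\rho\,\cdot)$ satisfies the same
inequality. We have $W(0)=0$, and the inequality at $\xi=0$ gives $W'(0)=0$. For
$\xi>0$, the function $F:=|W'|^2+\rho^2|W|^2$ obeys
\[
F'=2\operatorname{Re}\big(\overline{W'}(W''+\rho^2W)\big)
\leq-\frac{2|W'|^2}{\xi}+C\lambda^{-2}(1+\xi^2)|W'|
\leq C\lambda^{-2}(1+\xi^2)\sqrt F .
\]
Therefore $|W'|\leq\sqrt F\lesssim\lambda^{-2}(\xi+\xi^3)$, and
$|W(\xi)|\lesssim\lambda^{-2}(1+\xi^4)$. The last bound extends to $\xi<0$ by
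conjugation.

This is the required estimate for $b=e^{i\xi y}$. A general $b$ extends to a compactly
supported function with $|\hat b(\xi)|\lesssim\|b\|_{C^6}(1+|\xi|)^{-6}$, and we
conclude by Fourier inversion.
\end{proof}

\subsection{The eigenvalues}

\begin{proposition}[Quantization rule]\label{BS}
For $j\geq\max(|n|,1)$, we have $\lambda_{j,n}\simeq j$ and
\[
A(\lambda_{j,n},n)=j+\tfrac12+O(1/j).
\]
\end{proposition}

\begin{proof}
For $0\leq t\leq1$, replace $k$ by $tk$. By Lemma \ref{coord}, the functions
$m_t=1+t(1-y^2)k$ define smooth metrics joining the round sphere to $\cS$, and Lemma
\ref{arcsine} holds uniformly in $t$. Let $A_t$, $\lambda=\lambda(t)$ and $u$ be the
action, the frequency and the eigenfunction of index $(j,n)$ for $m_t$.

The Laplacians form an analytic family with domain $H^2(S^2)$, and the eigenvalue is
simple for fixed $n$. So $\lambda$ and $u$ depend smoothly on $t$
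\cite[Chapter VII]{Ka}. The quotient \eqref{rayleigh} is stationary at $u$, so only its
coefficients need to be differentiated. With $b(y):=y\int_0^yk$, an integration by
parts gives
\[
2\lambda\dot\lambda
=\int(1-y^2)k\,\Big(-\frac{1-y^2}{m_t^2}u'^2+\frac{n^2u^2}{1-y^2}-\lambda^2u^2\Big)dy
=-\int kE\,dy=-2\lambda^2\int bu^2\,dy .
\]
In particular $|\dot\lambda|\lesssim\lambda$, so $\lambda(t)\simeq\lambda(0)\simeq j$.

The same integration by parts in \eqref{action} gives
\[
\partial_tA_t=\frac\lambda\pi\int_{-\rho}^\rho k\sqrt{\rho^2-y^2}\,dy=\lambda\av b .
\]
Using \eqref{dA} and $\int m_tu^2dy=1$, we obtain
\[
\frac{d}{dt}A_t(\lambda(t),n)=\lambda\av b+\av{m_t}\dot\lambda
=\lambda\int\big(\av b\,m_t-\av{m_t}\,b\big)u^2\,dy .
\]
The function in parentheses has arcsine mean zero. By Lemma \ref{arcsine}, the
derivative is therefore $O(1/j)$. Finally,
$A_0(\lambda(0),n)=\sqrt{j(j+1)}=j+\frac12+O(1/j)$.
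\end{proof}

\subsection{The size of the eigenfunctions}

\begin{proposition}\label{size}
There is a constant $C_0\geq1$ with the following property. Let $0<y_*<1$ and
$|y|\leq y_*$. Then
\[
u(y)^2\lesssim_{y_*}\lambda^{2/3},\qquad\text{and}\qquad
u(y)^2\lesssim_{y_*}|\rho^2-y^2|^{-1/2}\quad\text{if }\ \lambda\rho^2\geq C_0 .
\]
\end{proposition}

\begin{proof}
Replacing $m(y)$ by $m(-y)$ if necessary, we may assume $y\geq0$.

\smallskip
i. \emph{Beyond the turning point.} On $[\rho,1)$ we have $Q\leq0$, so
$D(uDu)=(Du)^2-Qu^2\geq0$. Since $uDu$ tends to $0$ at $y=1$, it is nonpositive there.
Hence $D(u^2)=2uDu\leq0$ and $D\big((Du)^2\big)=-2QuDu\leq0$, so $|u|$ and $|Du|$ are
nonincreasing on $[\rho,1)$. Moreover, $E\geq0$ means that $|Du|\geq\sqrt{-Q}\,|u|$.
Consequently
\begin{equation}\label{forbidden}
\lambda\sqrt{y^2-\rho^2}\;u(y)^2\leq|uDu|(\rho)\qquad\text{for }\rho\leq y<1 .
\end{equation}

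Where $Q\geq0$, we have $(Du)^2\leq E(0)\lesssim\lambda^2$. By the monotonicity just
proved, $|Du|\lesssim\lambda$ on all of $[0,1)$, so $u$ is $O(\lambda)$-Lipschitz on
$[0,y_*]$. If $|u|$ takes the value $M$ there, then $|u|\geq M/2$ on an interval of
length $\gtrsim\min(1,M/\lambda)$. As $\int u^2dy\lesssim1$, this gives
$M^2\lesssim\lambda^{2/3}$, which is the first bound.

\smallskip
ii. \emph{Before the turning point.} Assume now that $\lambda\rho^2\geq C_0$, and
define $\ell$ by $\lambda^2\rho\ell^3=C_0^2$, so that $\ell\leq\rho$. On
$[0,\rho-\ell]$, put
\[
a=(\rho^2-y^2)^{-1/2},\qquad s=\rho-y,\qquad \eta=C_0^{-2}(\ell/s)^3\leq C_0^{-2}.
\]
This choice of $a$ cancels the term in $\lambda^2$ in \eqref{virial}, and
$|a^{(i)}|\lesssim as^{-i}$ for $i\leq3$. From $Q\geq\lambda^2\rho s=(\eta s^2)^{-1}$ we
get $u^2\leq\eta s^2E$ and $|uDu|\leq\sqrt\eta\,sE$. Therefore
\[
|H_a-aE|\lesssim\sqrt\eta\;aE,\qquad |H_a'|\lesssim\eta s^{-1}aE,
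\]
with constants independent of $C_0$. Fix $C_0$ so large that $H_a\simeq aE>0$. Then
$|(\log H_a)'|\lesssim\ell^3s^{-4}$, whose integral over $s\geq\ell$ is bounded. Thus
$aE\lesssim a(0)E(0)=E(0)/\rho$.

By \eqref{energy}, Cauchy--Schwarz and Lemma \ref{arcsine} with $b=y^2$, we have
$E(0)\lesssim\lambda^2(\rho^2+\lambda^{-2})^{1/2}\lesssim\lambda^2\rho$. We conclude
that
\begin{equation}\label{allowed}
E\lesssim\lambda^2\sqrt{\rho^2-y^2},\qquad
u^2\leq E/Q\lesssim(\rho^2-y^2)^{-1/2}\qquad\text{on }[0,\rho-\ell].
\end{equation}

iii. \emph{Across the turning point.} Let $d=\rho\ell$, so that
$d\leq\rho^2-(\rho-\ell)^2\leq2d$. On $[\rho-\ell,\rho]\cap[0,y_*]$, the monotonicity
of $E$ and \eqref{allowed} give $|Du|\leq E(\rho-\ell)^{1/2}\lesssim\lambda d^{1/4}$.
Integrating from $\rho-\ell$, we find
\[
|u|\lesssim d^{-1/4}+\ell\lambda d^{1/4}=(1+C_0)\,d^{-1/4}.
\]
This is the second bound on that interval, where $\rho^2-y^2\leq2d$. If $\rho<y_*$,
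these estimates also give $|uDu|(\rho)\lesssim\lambda$, and \eqref{forbidden} yields
the second bound on $(\rho,y_*]$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Integer points near a curve}

We use van der Corput's second derivative test \cite[Theorem 2.2]{GK}. If $\psi$ is a
real $C^2$ function on an interval $J$ of length at most $N$, where $N\geq1$, and if
$0<\Lambda\leq|\psi''|\leq\gamma\Lambda$ on $J$, then
\begin{equation}\label{vdc}
\Big|\sum_{n\in J\cap\Z}e^{2\pi i\psi(n)}\Big|\lesssim\gamma N\Lambda^{1/2}+\Lambda^{-1/2}.
\end{equation}

\begin{lemma}\label{count}
Let $J$ and $N$ be as above, and let $\varphi\in C^2(J)$ be real with
$|\varphi''|\simeq1/\lambda$. For $\chi\in C_c^\infty(\R)$ and $0<\delta\leq1$,
\[
\sum_{n\in J\cap\Z}\ \sum_{j\in\Z}\chi\Big(\frac{\varphi(n)-j}{\delta}\Big)
=\delta\;\#(J\cap\Z)\int_\R\chi
\;+\;O_\chi\big(N(\lambda\delta)^{-1/2}+(\lambda\delta)^{1/2}\big).
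\]
\end{lemma}

\begin{proof}
By Poisson summation, the inner sum is
$\delta\sum_{h\in\Z}\hat\chi(\delta h)e^{2\pi ih\varphi(n)}$, where
$\hat\chi(\xi)=\int_\R\chi(x)e^{-2\pi ix\xi}dx$. The term $h=0$ gives the main term. By
\eqref{vdc}, the others contribute
\[
\lesssim\delta\sum_{h\neq0}|\hat\chi(\delta h)|
\Big(N\frac{|h|^{1/2}}{\lambda^{1/2}}+\frac{\lambda^{1/2}}{|h|^{1/2}}\Big)
\lesssim N(\lambda\delta)^{-1/2}+(\lambda\delta)^{1/2}.\qedhere
\]
\end{proof}

From now on, $\lambda$ is again the center of the window. Until Section
\ref{sec:wide}, we assume that $\lambda$ is large and $\lambda^{-1/3}\leq\delta\leq1$.
We write
\[
Z:=\{(j,n):|\lambda_{j,n}-\lambda|\leq\delta\},\qquad
\varphi(n):=A(\lambda,n)-\tfrac12\quad(|n|<\lambda).
\]
The twist hypothesis gives $|\varphi''|\simeq1/\lambda$.

\subsection{The upper bound}

By Proposition \ref{BS} and $\partial_\lambda A\simeq1$, each $n$ occurs in $O(1)$
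pairs of $Z$, and $|\varphi(n)-j|\leq C\delta$ for each $(j,n)\in Z$ with
$|n|<\lambda$. Apply Lemma \ref{count} with $\chi\geq0$ equal to $1$ on $[-C,C]$, and
note that $(\lambda\delta)^{-1/2}\leq\delta$. For any interval
$J\subset(-\lambda,\lambda)$ of length at most $N$, where $N\geq1$, we obtain
\begin{equation}\label{local}
\#\{(j,n)\in Z:n\in J\}\lesssim\min\big(N,\ \delta N+(\lambda\delta)^{1/2}\big).
\end{equation}

Fix a point of $K_\eps$, with height $y$, and let $r=\sqrt{1-y^2}\gtrsim_\eps1$. There
are $O(1)$ pairs in $Z$ with $|n|>\lambda-C_0-1$ or $\big||n|-\lambda r\big|<2$. By the
first bound of Proposition \ref{size}, they contribute
$O(\lambda^{2/3})=O(\lambda\delta)$ to the sum in \eqref{kernel}.

For every other pair, $\rho^2=1-n^2/\lambda_{j,n}^2$ satisfies
$\lambda_{j,n}\rho^2\geq\lambda_{j,n}-|n|\geq C_0$ and
\[
|\rho^2-y^2|=\Big|r^2-\frac{n^2}{\lambda_{j,n}^2}\Big|
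\geq r\,\frac{\big||n|-\lambda_{j,n}r\big|}{\lambda_{j,n}}
\gtrsim\frac{\big||n|-\lambda r\big|}{\lambda}.
\]
Group these pairs according to $N\leq\big||n|-\lambda r\big|<2N$, where
$N\in[2,\lambda]$ is a power of $2$. In each group, $n$ lies in at most four intervals of
length at most $N$, and $u_{j,n}(y)^2\lesssim(\lambda/N)^{1/2}$ by Proposition
\ref{size}. By \eqref{local}, their total contribution is
\[
\lesssim\sum_N\Big(\delta(\lambda N)^{1/2}
+(\lambda/N)^{1/2}\min\big(N,(\lambda\delta)^{1/2}\big)\Big)
\lesssim\lambda\delta+\lambda^{1/2}(\lambda\delta)^{1/4}\lesssim\lambda\delta .
\]
The last step uses $\delta\geq\lambda^{-1/3}$. This proves \eqref{upper} in the present
range.

\subsection{The lower bound}\label{sec:lower}

Since $\eps<L/2$, the set $K_\eps$ contains a band $\{y\in Y\}$, where $Y$ is a nonempty
open interval. Fix a nonzero $b\in C_c^\infty(Y)$ with $0\leq b\leq1$, and let $c>0$ be
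a small constant.

If $(j,n)\in Z$ and $|n|\leq c\lambda$, then $\operatorname{supp}b\subset(-\rho,\rho)$,
so $\av b\geq\frac1\pi\int b$. Lemma \ref{arcsine} then gives
\begin{equation}\label{mass}
\int bu_{j,n}^2\,dy\gtrsim1 .
\end{equation}

To produce many such pairs, suppose that $j,n\in\Z$ satisfy $|n|\leq c\lambda$ and
$|\varphi(n)-j|\leq c\delta$. By \eqref{dA} we have $A(\lambda,n)-|n|\simeq\lambda$, so
$j\geq|n|$ and $j\simeq\lambda$. Proposition \ref{BS} gives
$|A(\lambda_{j,n},n)-A(\lambda,n)|\leq c\delta+O(1/\lambda)$. As
$\partial_\lambda A\geq\min m$, it follows that $(j,n)\in Z$ if $c$ is small enough.

Now apply Lemma \ref{count} on $J=[-c\lambda,c\lambda]$, with a nonzero
$\chi\in C_c^\infty((-c,c))$ such that $0\leq\chi\leq1$. For some $c'>0$, the number of
these pairs is at least
\[
c'\lambda\delta-O\big((\lambda/\delta)^{1/2}\big)
=\lambda\delta\,\big(c'-O\big((\lambda\delta^3)^{-1/2}\big)\big).
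\]
This is $\gtrsim\lambda\delta$ when $\delta\geq C\lambda^{-1/3}$ and $C$ is large.
Together with \eqref{mass}, it gives
\begin{equation}\label{average}
\int b(y)\sum_{(j,n)\in Z}u_{j,n}(y)^2\,dy\gtrsim\lambda\delta ,
\end{equation}
and \eqref{lower} follows from \eqref{kernel}.

\subsection{End of the proof}\label{sec:wide}

For bounded $\lambda$, the estimate \eqref{upper} holds because $\lambda\delta\geq1$ and
only finitely many eigenfunctions occur. The range in \eqref{lower} forces
$\lambda\geq C^{3/4}$, so there $\lambda$ is large.

Finally, let $1\leq\delta\leq\lambda$. The window is covered by $O(\delta)$ windows of
half-width $1$ centered in $[1,2\lambda]$, and summing the corresponding bounds gives
\eqref{upper}. It also contains $\gtrsim\delta$ disjoint windows of half-width $\frac14$
centered in $[\lambda,2\lambda]$, and summing \eqref{average} over them gives
\eqref{lower}. \qed

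\section{Further results: the remaining values of the parameters}\label{sec:further}

i. \emph{The equator alone.} Suppose that $\cS$ is symmetric and $\eps=L/2$, so that
$K_\eps$ is the equator. The upper bound holds a fortiori, and the lower bound remains
true, for the following reason.

Each $u_{j,n}$ is even or odd, since its eigenvalue is simple. Its parity is constant
along the deformation of Proposition \ref{BS}, so it is $(-1)^{j-n}$, as on the sphere.
If $j-n$ is even, $(j,n)\in Z$ and $|n|\leq c\lambda$, then \eqref{energy} and Lemma
\ref{arcsine} give
\[
u_{j,n}(0)^2\geq\lambda_{j,n}^{-2}E(0)\geq\int y^2u_{j,n}^2\,dy\gtrsim1 .
\]
There are $\gtrsim\lambda\delta$ such pairs, by the argument of Section \ref{sec:lower}
with Lemma \ref{count} applied to $(\varphi(n)-n)/2$.

\smallskip
ii. \emph{Bounded frequencies.} For bounded $\lambda$ and $\eps<L/2$, the inequality in
\eqref{lower} holds as soon as $P_{\lambda,\delta}\neq0$, because no $u_{j,n}$ vanishes
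on an interval. It cannot hold for an empty window.

\smallskip
iii. \emph{Very wide windows.} If $\delta>\lambda$, the nonnegative part of the window
lies between $[0,\delta]$ and $[0,2\delta]$. For large $\delta$, Theorem \ref{main} then
shows that the norm is of order $\delta$. So the lower bound persists, and a restriction
such as $\delta\leq\lambda$ is necessary for the upper bound.

\end{document}
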